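# A short proof that Klarner's constant is at most 9/2

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the growth constant of polyominoes is at most $9/2$. This implies Bui's bound $4.5238$, whose proof uses seventeen neighborhood types and a nonlinear system of seventeen recurrences. Our proof uses one geometric decomposition, which removes a row of cells at a time, and a pair of linear recurrences. All the arithmetic can be done by hand.

## 1. Introduction

A *cell* is a point of $\mathbb Z^2$, and two cells are adjacent if they are at distance $1$. A *polyomino* is a finite, nonempty, connected set of cells. Let $A(n)$ be the number of polyominoes with $n$ cells, up to translation. Klarner [7] showed that $\lambda=\lim A(n)^{1/n}$ exists. Barequet, Rote and Shalah [1] proved $\lambda\ge 4.0025$. The main known upper bounds are as follows.

| Bound | Source | Method |
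|---|---|---|
| $6.75$ | Eden [5] | direct encoding |
| $2+2\sqrt2<4.83$ | Klarner and Rivest [8]; see also Bui [3] | five local configurations ("twigs") |
| $4.649551$ | Klarner and Rivest [8] | millions of twigs, by computer |
| $4.5252$ | Barequet and Shalah [2] | trillions of twigs, by computer |
| $4.5238$ | Bui [4] | 17 neighborhood types, checkable by hand |
| $4.29569$ | Huang et al. [6] | Bui's method with 1,186 types, by computer |

We prove the following.

**Theorem.** $\displaystyle\sum_{n\ge1}A(n)\,(2/9)^n<2$. *In particular, $\lambda\le 9/2<4.5238$.*

**What is new.** The contribution is the simplicity of the proof; the computer-assisted bound reported in [6] is numerically stronger. To my knowledge, the simplest previous proof of $\lambda\le4.5238$ is Bui's. Its seventeen recurrences have fifty terms in all, each justified by a local configuration, and its certificate consists of seventeen rational numbers.

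Here one decomposition, valid for rows of every length, replaces that case analysis. It reduces the problem to a weighted count of binary words, which two linear recurrences handle. The proof is self-contained and gives a slightly better bound than [4].

**Borrowed ideas.** Remembering forbidden cells behind the growing boundary goes back to Klarner and Rivest [8]. From Bui [3, 4] we take the idea of splitting the remaining cells into pieces that are counted independently, and then closing an induction with explicit numerical bounds. Slicing polyominoes into rows is classical in exact enumeration; see Temperley [9].

**Notation and plan.** Throughout,

$$x=\tfrac29,\qquad \rho=\tfrac32,\qquad t=1.725,\qquad \varepsilon=0.36,\qquad \sigma=1.8 .$$

Thus $x\rho=\frac13$ and $x\rho^2=\frac12$. Decimals are exact unless followed by dots. The symbol $[k=1]$ is $1$ if $k=1$ and $0$ otherwise.

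Give a set $S$ of cells the weight $x^{|S|}$. We will show that the sets growing out of a horizontal interval of length $m$ have total weight at most $t\rho^m+\varepsilon[m=1]$. The occupied cells of the interval form a binary word, and the factor $\sigma$ pays for a row that sticks out past an end of the interval. Section 2 counts the words, and Section 3 gives the geometry.

## 2. A weighted count of binary words

A *block* of a binary word is a maximal substring that begins and ends with $1$ and does not contain $00$. For example, the blocks of $10100110$ are $101$ and $11$.

Suppose a block has $k$ letters, of which $r$ are ones, and touches $e\in\{0,1,2\}$ of the two ends of the word. (In the one-letter word $1$, the block has $e=2$.) Its weight is

$$x^r\bigl(t\rho^k\sigma^e+\varepsilon[k=1]\bigr). \tag{1}$$

The weight of a word is the product of the weights of its blocks, so a word with no ones has weight $1$. Let $p_m$ be the total weight of the words of length $m$. Let $q_m$ be the total weight of those that do not begin with $1$. In particular, $q_0=q_1=1$.

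**Lemma 1.** *We have*

$$p_m\le t\rho^m+\varepsilon[m=1]\quad(m\ge1),\qquad\text{and}\qquad \sum_{m\ge0}q_m3^{-m}\le\sigma .$$

*Proof.* Put $a=tx\rho=0.575$ and $\delta=x\varepsilon=0.08$. A block is a $1$ followed by a sequence of pieces $1$ and $01$. Its *main term* $x^rt\rho^k\sigma^e$ equals $a\sigma^e$, multiplied by $\frac13$ for each piece $1$ and by $\frac12$ for each piece $01$. Its weight is the main term, plus $\delta$ if the block is a single letter.

Define $c_m$ so that $a\sigma c_m$ is the total weight of the words of length $m$ that begin with $1$, when only the main term of the first block is counted. Thus $c_0=0$ and $c_1=\sigma$. With the convention $q_{-1}=1$, we have for $m\ge1$

$$p_m=q_m+a\sigma c_m+\delta q_{m-2}, \tag{2}$$

$$q_{m+1}=q_m+a c_m+\delta q_{m-2}, \tag{3}$$

$$c_{m+1}=\tfrac13c_m+\tfrac12c_{m-1}+q_{m-1}. \tag{4}$$

In (2), the last term restores the omitted $\delta$: a word that begins with a one-letter block is either $1$ or $10v$, where $v$ is a possibly empty word not beginning with $1$.

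Equation (3) follows from (2) by prefixing a $0$ to each word. This changes the weight only when the word begins with $1$, and then the main term of its first block loses one factor $\sigma$.

The three terms of (4) count the words that begin with $11$, those that begin with $101$, and those of the form $10v$ with $v$ as above.

We claim that

$$q_m\le0.923\,\rho^m\quad(m\ge3),\qquad c_m\le0.74\,\rho^m\quad(m\ge2). \tag{5}$$

The first values, computed from (3) and (4), verify this for $m\le4$:

| $m$ | $q_m$ | $0.923\,\rho^m$ | $c_m$ | $0.74\,\rho^m$ |
|---|---|---|---|---|
| 1 | $1$ | | $1.8$ | |
| 2 | $2.115$ | | $1.6$ | $1.665$ |
| 3 | $3.115$ | $3.115125$ | $2.433\ldots$ | $2.4975$ |
| 4 | $4.594\ldots$ | $4.672\ldots$ | $3.726\ldots$ | $3.74625$ |

Suppose $m\ge4$ and (5) holds up to index $m$. Then $q_{m-2}\le\rho^{m-2}$, by the table if $m=4$ and by (5) otherwise. Hence

$$
\begin{aligned}
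q_{m+1}/\rho^m&\le 0.923+0.575\cdot0.74+\tfrac49\cdot0.08=1.3840\ldots<1.3845=0.923\,\rho,\\
c_{m+1}/\rho^m&\le \tfrac13\cdot0.74+\tfrac13\cdot0.74+\tfrac23\cdot0.923=1.1086\ldots<1.11=0.74\,\rho .
\end{aligned}
$$

This proves (5).

Subtracting (3) from (2) gives $p_m=q_{m+1}+0.46\,c_m$. So $p_1=2.943<2.9475=t\rho+\varepsilon$, and for $m\ge2$,

$$p_m\le(1.3845+0.46\cdot0.74)\rho^m=1.7249\,\rho^m<t\rho^m.$$

Finally,

$$\sum_{m\ge0}q_m3^{-m}\le1+\frac13+\frac{2.115}{9}+0.923\sum_{m\ge3}2^{-m}=1.7990\ldots<\sigma. \qquad\blacksquare$$

## 3. Removing a row

A *window* of length $m\ge1$ is a horizontal interval $I$ of $m$ cells, equipped with a *floor*. The floor is the interval of $m+2$ cells that lies directly below $I$, or directly above it, and extends one cell past each end of $I$.

A *bush* on the window is a finite, possibly empty, set of cells that avoids the floor and each of whose connected components meets $I$. A bush is allowed to wind around the ends of the floor.

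Let $P_m(N)$ be the sum of $x^{|S|}$ over the bushes $S$ with $|S|\le N$ on a fixed window of length $m$. Let $Q_m(N)$ be the same sum over the bushes that omit a specified end cell of the window. By translation and reflection, these sums do not depend on the choice of window or end cell.

**Lemma 2.** *For all $m\ge1$ and $N\ge0$, we have $P_m(N)\le p_m$ and $Q_m(N)\le q_m$.*

*Proof.* We use induction on $N$, for all $m$ at once. For $N=0$ both sums equal $1$, the weight of the all-zero word.

Let $N\ge1$. Take $I=\{1,\dots,m\}\times\{0\}$, with floor $\{0,\dots,m+1\}\times\{-1\}$. The *trace* of a bush $S$ is the word of length $m$ that records which cells of $I$ lie in $S$. Both inequalities follow by summing the following claim over the relevant words $w$.

> *The bushes with trace $w$ and at most $N$ cells have total weight at most the weight of $w$.*

If $w$ has no ones, the only such bush is empty and the claim holds. So assume that $w$ contains a one, and let $S$ be such a bush.

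**The row.** Let $R$ be the union of the maximal horizontal runs of $S$ that meet $I$. It consists of $S\cap I$, an *overhang* of $i\ge0$ cells to the left of $I$, and an overhang of $j\ge0$ cells to the right. Here $i=0$ unless $w$ begins with $1$, and $j=0$ unless $w$ ends with $1$.

View the blocks of $w$ as subintervals of $I$. Extend the first by the left overhang and the last by the right overhang. Call the resulting intervals, one for each block, *bars*. Every cell of $S$ in a bar belongs to $R$. So does every cell of $S$ horizontally adjacent to a bar, because the end cells of a bar lie in $R$.

**The new windows.** Place a window directly above each bar and directly below each nonempty overhang, all with floors in row $0$. By the previous paragraph, $S\setminus R$ avoids all these floors. Moreover, a window below an overhang has $(0,-1)$ or $(m+1,-1)$ as an end cell. That cell lies in the old floor, so it is not in $S$.

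The figure shows the case $w=10100110$, $i=3$, $j=0$.

```
column   -3 -2 -1  0  1  2  3  4  5  6  7  8  9
row  1    .  U  U  U  U  U  U  .  .  V  V  .  .
row  0    o  #  #  #  #  o  #  o  o  #  #  o  .
row -1    .  W  W  =  =  =  =  =  =  =  =  =  =
```

Here `#` marks $R$, `=` marks the old floor, and `o` marks other cells known not to be in $S$. The new windows are `U`, `V` and `W`. The window `W` also includes the floor cell in column $0$.

**Splitting the rest.** Every component of $S$ meets $R$, so every component of $S\setminus R$ contains a cell adjacent to $R$. This cell is not a horizontal neighbor of a cell of $R$, since the runs are maximal. It is not directly below $I$, since $S$ avoids the old floor. It therefore lies in a new window.

Assign each component of $S\setminus R$ to the first new window that it meets, in some fixed order. The components assigned to a window form a bush on that window, with at most $N-1$ cells. If the window is below an overhang, this bush omits the end cell noted above.

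The set $S$ is the disjoint union of $R$ and these bushes, and $(w,i,j)$ determines $R$ and the new windows. By induction, the bushes $S$ with given $(w,i,j)$ therefore have total weight at most

$$x^{|R|}\,q_i\,q_j\prod_{\text{bars }J}p_{|J|}. \tag{6}$$

An empty overhang contributes the factor $q_0=1$.

**Summing over the overhangs.** The sum of (6) over the allowed $i$ and $j$ is a product with one factor for each block of $w$. A block with $k$ letters and $r$ ones contributes

$$x^rp_k,\qquad x^r\sum_{i\ge0}x^iq_i\,p_{k+i},\qquad\text{or}\qquad x^r\sum_{i,j\ge0}x^{i+j}q_iq_j\,p_{k+i+j},$$

according as it touches $e=0$, $1$ or $2$ ends of $w$.

Insert the bound $p_\ell\le t\rho^\ell+\varepsilon[\ell=1]$ from Lemma 1. The term $\varepsilon$ occurs only when $k=1$ and the block has no overhang. Since $x\rho=\frac13$, in all three cases the factor is at most

$$x^r\Bigl(t\rho^k\Bigl(\sum_{i\ge0}q_i3^{-i}\Bigr)^{e}+\varepsilon[k=1]\Bigr)\le x^r\bigl(t\rho^k\sigma^e+\varepsilon[k=1]\bigr),$$

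again by Lemma 1. This is the weight (1) of the block, which proves the claim. $\blacksquare$

**Proof of the Theorem.** Translate each polyomino so that the leftmost cell of its lowest row is $(1,0)$. It becomes a nonempty bush on the window $\{(1,0)\}$ with floor below. Counting the empty bush as well, Lemma 2 gives, for every $N$,

$$1+\sum_{n=1}^{N}A(n)x^n\le P_1(N)\le p_1=2.943 .$$

Hence $\sum_{n\ge1}A(n)(2/9)^n\le1.943<2$. In particular $A(n)<2\,(9/2)^n$ for all $n$, and so $\lambda\le9/2$. $\blacksquare$

## References

[1] G. Barequet, G. Rote and M. Shalah, λ > 4: an improved lower bound on the growth constant of polyominoes, *Communications of the ACM* 59(7) (2016), 88–95.

[2] G. Barequet and M. Shalah, Improved upper bounds on the growth constants of polyominoes and polycubes, *Algorithmica* 84 (2022), 3559–3586.

[3] V. Bui, Bounding Klarner's constant from above using a simple recurrence, *Archiv der Mathematik* 124 (2025), 517–523.

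[4] V. Bui, A convolutional approach to bounding the number of polyominoes, arXiv:2511.00461 (2025).

[5] M. Eden, A two-dimensional growth process, *Proceedings of the Fourth Berkeley Symposium on Mathematical Statistics and Probability*, vol. 4 (1961), 223–239.

[6] Y. Huang et al., Épi: Towards a persistent, self-improving agent for autonomous research, arXiv:2610.24944 (2026), Appendix A.8.

[7] D. A. Klarner, Cell growth problems, *Canadian Journal of Mathematics* 19 (1967), 851–863.

[8] D. A. Klarner and R. L. Rivest, A procedure for improving the upper bound for the number of $n$-ominoes, *Canadian Journal of Mathematics* 25 (1973), 585–602.

[9] H. N. V. Temperley, Combinatorial problems suggested by the statistical mechanics of domains and of rubber-like molecules, *Physical Review* 103 (1956), 1–16.
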